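\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d\setminus\{0\}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\slim}{\operatorname*{s-lim}}

\begin{document}
\title{The critical decay rate in long-range scattering for Maxwell's equations and uniformly propagative systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Maxwell's equations, and all uniformly propagative symmetric hyperbolic systems, in smooth anisotropic media that approach a constant medium like $|x|^{-1/2}(\log|x|)^{-\kappa}$. We prove that modified wave operators exist and are complete when $\kappa>1/4$. This is optimal for every system with a multiple wave speed. In particular, for $\kappa=1/4$ there is a real dielectric in which every non-static electromagnetic wave has a singular asymptotic distribution of wave vectors. No such wave is asymptotic to a modified free wave, although the nonzero spectrum is purely absolutely continuous.
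\end{abstract}

\section{Introduction}

\subsection{Topic and background}

Many linear waves of classical physics obey a symmetric hyperbolic system
\begin{equation}\label{system}
 iM(x)\partial_t\mathbf u=A(D)\mathbf u,\qquad A(\xi)=\sum_{l=1}^dA_l\xi_l,\quad D=-i\nabla,\quad x\in\R^d,\quad d\ge2 .
\end{equation}
The $A_l$ are Hermitian $m\times m$ matrices, and the positive matrix $M(x)$ describes the medium. The model case is Maxwell's system, where $d=3$, $\mathbf u=(E,H)$, $M=\operatorname{diag}(\varepsilon,\mu)$ and $A(\xi)(E,H)=(-\xi\times H,\xi\times E)$.

Suppose that $M-I=O(|x|^{-\rho})$. In the long-range case $\rho\le1$, solutions need not be asymptotic to free waves. One compares them instead with a modified free evolution, given by a Fourier multiplier. This raises two questions.
\begin{itemize}
\item Existence: is every modified free wave the asymptote of a solution?
\item Completeness: does every solution in the continuous subspace have such an asymptote?
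\end{itemize}
We determine how much decay is needed for positive answers. The relevant earlier results are as follows.

\paragraph{Scalar equations} Modified wave operators go back to Dollard \cite{Do}. For Schr\"odinger operators whose potential is a symbol of order $-\rho$, they exist and are complete for every $\rho>0$; see H\"ormander \cite{Ho}, Ikebe--Isozaki \cite{II} and Derezi\'nski--G\'erard \cite{DG}. Iwashita \cite{Iw} treated the scalar wave equation. Yafaev \cite{Ya} found additional scattering channels for $\rho<1/2$, for potentials that do not obey the symbol estimates.

\paragraph{Systems} Wilcox \cite{Wi} formulated the scattering problem for uniformly propagative systems. Its short-range theory is due to Schulenberger--Wilcox \cite{SW}, Yajima \cite{Yj} and others. For long-range media, Tamura \cite{Ta} proved the limiting absorption principle, and Kikuchi \cite{Ki} took up the existence of modified wave operators. G\^atel--Yafaev \cite{GY} proved completeness for the Dirac operator with long-range electromagnetic potentials, which to leading order do not split the two spin states. An anisotropic medium does split a multiple wave speed. To our knowledge, completeness and the critical decay rate have remained open in this case, even for Maxwell's equations.

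\subsection{Main idea}

We first explain heuristically where the threshold comes from. A wave with wave vector $\xi$ travels along a ray $x=tv(\xi)$. Let $\omega(t)$ be the size of $M-I$ on that ray. During one dyadic time interval, two polarizations acquire a phase difference that oscillates in $\xi$ with frequency $N=t\omega$. The gradient of the medium then displaces $\xi$ by about $\omega$, by an amount that depends on the polarization. This leaves interference fringes of contrast $a=N\omega=t\omega^2$ in $|\hat u|^2$. Thus $|\hat u(t)|^2$ resembles a Riesz product, whose limit should be absolutely continuous precisely when
\[
 \int^\infty a(t)^2\,\frac{dt}t=\int^\infty t\,\omega(t)^4\,dt<\infty .
\]
This is weaker than the condition $\int^\infty\omega^2dt<\infty$ required by Dollard's approximation. A scalar wave has only one polarization and produces no such fringes.

\paragraph{The main ingredients} The proofs have three parts.
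\begin{itemize}
\item We reduce \eqref{system} to a first-order system in the variable $\xi$, called the profile equation. The reduction uses Mourre's method \cite{Mo,HSS} and an argument in the style of Enss \cite{En}.
\item We construct a unitary modifier for which the non-integrable part of the error is a divergence. The contributions of different time scales are then almost orthogonal.
\item At the critical rate we stack pairs of uniaxial layers, each of which decreases the $L^1$ norm of the profile. Producing singular measures by sparse perturbations is an idea of Pearson \cite{Pe}; see also \cite{KLS}. The $L^1$ norm plays the role of the Hellinger integral in Kakutani's theorem on product measures.
\end{itemize}

\subsection{Assumptions and notations}

\begin{definition}
The system is uniformly propagative if, for $\xi\ne0$, the matrix $A(\xi)$ has constant rank and its distinct nonzero eigenvalues $\lambda_j(\xi)$ have constant multiplicities. We call the index $j$ a band, and we call it multiple if $\lambda_j$ has multiplicity at least two.
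\end{definition}

We assume this property throughout. Let $\Pi_j(\xi)$ be the eigenprojections and let $\Pi_0(\xi)$ project onto $\ker A(\xi)$. The functions $\lambda_j$ and $\Pi_j$ are real analytic on $\Rd$ and homogeneous of degrees $1$ and $0$. Put $v_j=\nabla\lambda_j$. Since $\xi\cdot v_j=\lambda_j\neq0$, we have $0<c_1\le|v_j|\le c_2$ for all $j$. Maxwell's system has two bands $\pm|\xi|$, both double.

\begin{definition}
For $\kappa\ge0$ let $\omega(r)=\langle r\rangle^{-1/2}(\log(2+r))^{-\kappa}$. The class $\mathcal M_\kappa$ consists of the smooth positive definite Hermitian matrix functions $M$ with
\[
 |\partial^\alpha(M(x)-I)|\le C_\alpha\,\omega(|x|)\langle x\rangle^{-|\alpha|}\qquad\text{for all }\alpha .
\]
\end{definition}

\begin{definition}
A real-linear subspace $\mathcal V\subset\C^m$ is admissible if $\Pi_j(\xi)\mathcal V$ spans $\ran\Pi_j(\xi)$ over $\C$ for every band $j$ and every $\xi\ne0$.
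\end{definition}

The space $\C^m$ is always admissible. For Maxwell's system so is $\R^3\oplus\{0\}$.

\paragraph{Operators and spaces} Put $B=M^{-1/2}$. The function $u=M^{1/2}\mathbf u$ solves $i\partial_tu=\Lambda u$, where $\Lambda=BA(D)B$ is self-adjoint in $L^2(\R^d;\C^m)$ on its maximal domain. We write $\Lambda_0=A(D)$, and $\mathcal H_c$ for the continuous subspace of $\Lambda$. The unitary Fourier transform is $\mathcal Fu=\hat u$, and $L^2_j=\{f\in L^2(d\xi):f=\Pi_jf\}$. Unlabelled norms are $L^2$ norms. Inner products are linear in the second entry.

\paragraph{Band Hamiltonians} Fix a small $\epsilon_0>0$. If $|B-I|\le\epsilon_0$, let $\tilde\Pi_j$ be the spectral projection of $BA(\xi)B$ onto the eigenvalues near $\lambda_j(\xi)$. Define
\[
 J_j=\tilde\Pi_j\Pi_j(\Pi_j\tilde\Pi_j\Pi_j)^{-1/2},\qquad W_j=J_j^*(BAB-\lambda_j)J_j ,
\]
with the inverse square root taken on $\ran\Pi_j$. These are smooth functions of $(B,\xi)$. The matrix $J_j$ maps $\ran\Pi_j$ isometrically onto $\ran\tilde\Pi_j$, the matrix $W_j=\Pi_jW_j\Pi_j$ is Hermitian, and
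\begin{gather}
 BAB\,J_j=J_j(\lambda_j+W_j),\qquad J_j=\Pi_j+O(|B-I|),\label{intertwine}\\
 W_j=2\lambda_j\Pi_j(B-I)\Pi_j+O(|\xi||B-I|^2).\label{Wexp}
\end{gather}
Inserting $B=B(x)$ gives functions of $(x,\xi)$. If $|B(x)-I|>\epsilon_0$ somewhere, we first cut $B-I$ off smoothly in a bounded region. Along the rays we set
\[
 W(t,\xi)=W_j(tv_j(\xi),\xi),\qquad Z_l(t,\xi)=(\partial_{x_l}W_j)(tv_j(\xi),\xi).
\]
The band index is dropped whenever one band is fixed. For $t\ge0$,
\begin{equation}\label{WZ}
 |\partial_\xi^\alpha W|+\langle t\rangle|\partial_\xi^\alpha Z|\lesssim\omega(t)|\xi|^{1-|\alpha|}.
\end{equation}

\paragraph{The modified free evolution} For each band and each $\xi\neq0$, solve the two ordinary differential equations
\begin{equation}\label{modifier}
\begin{aligned}
 i\partial_tF&=WF, & F(0)&=\Pi, & X_l&=i\Pi(\partial_{\xi_l}F)F^*,\\
 i\partial_tU&=(W+V)U,\quad & U(0)&=\Pi,\quad & V&=\tfrac12\textstyle\sum_l(Z_lX_l+X_lZ_l).
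\end{aligned}
\end{equation}
The matrices $X_l$ are Hermitian, because $FF^*=\Pi$ and $\Pi(\partial_l\Pi)\Pi=0$. Hence $U=U_j(t,\xi)$ is unitary on $\ran\Pi_j(\xi)$. We put
\[
 \mathbf U(t)=\sum_je^{-it\lambda_j(D)}U_j(t,D).
\]

\subsection{Main results}

We state the results for $t\to+\infty$. The other direction follows on replacing $A$ by $-A$.

\begin{theorem}[Existence and completeness]\label{thm1}
Let $M\in\mathcal M_\kappa$ with $\kappa>1/4$. Then the limit
\[
 \Omega=\slim_{t\to+\infty}e^{it\Lambda}\mathbf U(t)
\]
exists, maps $(\ker\Lambda_0)^\perp$ unitarily onto $\mathcal H_c$, and satisfies $\Lambda\Omega=\Omega\Lambda_0$. If $\kappa>1/2$, the same holds when $W+V$ in \eqref{modifier} is replaced by $-\lambda_j\Pi_j(M(tv_j)-I)\Pi_j$.
\end{theorem}

\begin{theorem}[Singular scattering at the critical rate]\label{thm2}
Suppose that the system has a multiple band, and let $\mathcal V$ be admissible. There is a medium $M\in\mathcal M_{1/4}$ with the following properties.
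\begin{itemize}
\item[(a)] At each point $M=I+q\,ee^*$ for some $q\in\R$ and $e\in\mathcal V$. For all $\alpha$,
\[
 \partial^\alpha(M-I)=o\big(|x|^{-1/2-|\alpha|}(\log|x|)^{-1/4}\big).
\]
\item[(b)] $\Lambda$ is purely absolutely continuous on $(\ker\Lambda)^\perp$.
\item[(c)] Let $u_0\perp\ker\Lambda$ and $u(t)=e^{-it\Lambda}u_0$. The measures $|\Pi_j\hat u(t)|^2d\xi$ converge weakly to measures $\nu_j$ with $\sum_j\nu_j(\R^d)=\|u_0\|^2$. For every multiple band, $\nu_j$ is singular with respect to Lebesgue measure.
\end{itemize}
\end{theorem}

\begin{corollary}[No modifier works]\label{cor}
Let $M$ be the medium of Theorem \ref{thm2}, and let $u_0\perp\ker\Lambda$. Suppose that $\|u(t)-G(t,D)u_+\|\to0$ for some $u_+\in L^2$ and some uniformly bounded measurable matrices $G(t,\xi)$. Then $\Pi_j(D)u(t)\to0$ for every multiple band $j$. Consequently no such multiplier gives a complete wave operator.

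For Maxwell's equations one can take $\mu=I$ and $\varepsilon$ real symmetric, and the conclusion is $u_0=0$.
\end{corollary}

\begin{remark}
Consider a system with a multiple band, such as Maxwell's equations or the equations of an elastic solid in $\R^3$ that is isotropic at infinity. Complete modified wave operators exist for all media in $\mathcal M_\kappa$ if and only if $\kappa>1/4$. They exist for all media with $M-I$ a symbol of order $-\rho$ if and only if $\rho>1/2$. We make no optimality claim for systems whose bands are all simple.
\end{remark}

\subsection{The structure of this work}

Section 2 contains the propagation estimates. In Section 3 we show that the scattering solutions correspond exactly to the solutions of the profile equation. Both sections assume only $M\in\mathcal M_0$. Theorem \ref{thm1} is proved in Section 4, and Theorem \ref{thm2} and its corollary in Section 5. The Appendix supplies the functional calculus for the non-elliptic operator $\Lambda$.

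\section{Propagation estimates}

In this section we show that a dense set of solutions escapes at a linear rate and stays within distance $t^{1/2}$ of the free rays.

\subsection{Preliminary results}

For a matrix symbol $p$, define $\Op(p)$ by
\[
 \mathcal F(\Op(p)w)(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}p(x,\xi)w(x)\,dx .
\]
Let $\Psi^{k,s}$ be the class of such operators with $|\partial_x^\alpha\partial_\xi^\beta p|\lesssim\langle\xi\rangle^{k-|\beta|}\langle x\rangle^{s-|\alpha|}$, and put $\Psi^s=\bigcap_k\Psi^{k,s}$. We use the standard calculus of these classes \cite[Appendix D]{DG}. Orders add under composition, and $\Op(p)\Op(p')-\Op(pp')$ gains one order in each variable. The product formula is exact if $p$ does not depend on $x$. Operators in $\Psi^0$ are bounded, and those in $\Psi^s$ with $s<0$ are compact. Note that $\Lambda-\Lambda_0\in\Psi^{1,-1/2}$.

\begin{lemma}\label{calculus}
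Fix a sign $\pm$. There are self-adjoint operators $L,L_0\in\Psi^{1,0}$ with domain $H^1$ and $L-L_0\in\Psi^{1,-1/2}$ such that:
\begin{itemize}
\item[(a)] $L_0=\Lambda_0\mp(\varkappa\Pi_0)(D)$, where $\varkappa\ge0$ is smooth and vanishes near $0$;
\item[(b)] $\chi(L)\in\Psi^0$ and $\chi(L)-\chi(L_0)\in\Psi^{-1/2}$ for all $\chi\in C_c^\infty(\R)$;
\item[(c)] $\chi(L)=\chi(\Lambda)$ and $\chi(L_0)=\chi(\Lambda_0)$ if $\chi$ is supported in $\pm(0,\infty)$.
\end{itemize}
In particular, $\chi(\Lambda)-\chi(\Lambda_0)\in\Psi^{-1/2}$ for all $\chi\in C_c^\infty(\R\setminus\{0\})$.
\end{lemma}

The proof is in the Appendix. We also need the following result of Hunziker, Sigal and Soffer \cite[Theorem 1.1]{HSS}.

\begin{theorem}\label{HSS}
Let $L$ and $\mathcal A$ be self-adjoint. Suppose that all iterated commutators of $\chi(L)$ with $\mathcal A$ are bounded for every $\chi\in C_c^\infty(\R)$. Suppose also that $1_\Delta(L)\,i[L,\mathcal A]\,1_\Delta(L)\ge\vartheta_0 1_\Delta(L)$ on an open interval $\Delta$. Then for $\chi\in C_c^\infty(\Delta)$, $0<\vartheta<\vartheta_0$ and every $k$,
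\[
 \|1(\mathcal A\le r+\vartheta t)\,e^{-itL}\chi(L)\,1(\mathcal A\ge r)\|\lesssim t^{-k},\qquad t\ge1,
\]
uniformly in $r\in\R$.
\end{theorem}

\subsection{Localization along the rays}

\begin{proposition}\label{propagation}
Every real $E\ne0$ that is not an eigenvalue of $\Lambda$ lies in an open interval $\Delta$ with the following property. Let $\chi\in C_c^\infty(\Delta)$, let $g$ be a Schwartz function, and put $u(t)=e^{-it\Lambda}\chi(\Lambda)g$. Then for $t\ge1$:
\begin{itemize}
\item[(a)] $\|\langle x\rangle^{-s}u(t)\|\lesssim t^{-s}$ for every $s\ge0$;
\item[(b)] $\hat u(t)=\sum_je^{-it\lambda_j}f_j(t)+O_{L^2}(t^{-1/2})$, where the $f_j(t)\in L^2_j$ are supported in a fixed compact subset of $\Rd$ and $\|f_j(t)\|_{H^1}\lesssim t^{1/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $L$ from Lemma \ref{calculus} with the sign of $E$, and let $\mathcal A=\pm\frac12(x\cdot D+D\cdot x)$. Commutation with $\mathcal A$ preserves every class $\Psi^{k,s}$, and $i[p(D),\mathcal A]=\pm(\xi\cdot\nabla p)(D)$. For real $\chi_0$ with compact support in $\pm(0,\infty)$ we have $\Pi_0(D)\chi_0(L_0)=0$. Hence, modulo compact operators,
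\[
 \chi_0(L)\,i[L,\mathcal A]\,\chi_0(L)\equiv\chi_0(L_0)\,i[L_0,\mathcal A]\,\chi_0(L_0)=|L_0|\chi_0(L_0)^2\equiv|L|\chi_0(L)^2 .
\]
Since $E$ is not an eigenvalue, the compact error becomes small on a short interval $\Delta\ni E$. So Theorem \ref{HSS} applies.

Take $r=-\vartheta t/2$ and use that $g$ lies in the domain of every power of $\mathcal A$. We obtain $\|1(\mathcal A\le\vartheta t/2)u(t)\|=O(t^{-\infty})$, and therefore $\|\langle\mathcal A\rangle^{-s}u(t)\|\lesssim t^{-s}$. Let $\chi_1\in C_c^\infty(\Delta)$ equal $1$ on the support of $\chi$. For even integers $s$, the operator $\langle x\rangle^{-s}\chi_1(\Lambda)\langle\mathcal A\rangle^s$ is bounded. This proves (a) for such $s$, and H\"older's inequality gives the other values.

(b) Shrink $\Delta$ so that the compact sets $\lambda_j^{-1}(\overline\Delta)$ are pairwise disjoint. Choose a real $\lambda\in C_c^\infty(\R^d)$ that equals $\lambda_j$ near the $j$-th set. By (a) and Lemma \ref{calculus},
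\[
 u=\chi_1(\Lambda)u=\chi_1(\Lambda_0)u+O_{L^2}(t^{-1/2}).
\]
We therefore set $f_j=e^{it\lambda_j}\chi_1(\lambda_j)\Pi_j\hat u$. The $H^1$ bound follows once we show that $\|Yu\|\lesssim t^{1/2}$ for $Y=x_l-t(\partial_l\lambda)(D)$ and each $l$.

The function $u(t)$ is Schwartz, because $e^{-it\Lambda}\chi(\Lambda)\in\Psi^0$. Put $z=\chi_1(\Lambda)Yu$. The scalar multiplier $\partial_l\lambda(D)$ commutes with $\Lambda_0$, so its commutators with $\Lambda$ and with $\chi_1(\Lambda)$ lie in $\Psi^{-3/2}$. By (a), $Yu-z=[Y,\chi_1(\Lambda)]u$ is bounded in $L^2$. Moreover,
\[
 (i\partial_t-\Lambda)z=i\chi_1(\Lambda)\big(BA_lB-\partial_l\lambda(D)\big)\chi_1(\Lambda)u-t\chi_1(\Lambda)[\partial_l\lambda(D),\Lambda]u .
\]
Differentiating $A\Pi_j=\lambda_j\Pi_j$ gives $\Pi_jA_l\Pi_j=(\partial_l\lambda_j)\Pi_j$. Thus $\chi_1(A)(A_l-\partial_l\lambda)\chi_1(A)=0$, and the first operator on the right belongs to $\Psi^{-1/2}$. By (a) the right side is $O_{L^2}(t^{-1/2})$. Integration in time gives $\|z\|\lesssim t^{1/2}$.
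\end{proof}

There are only countably many eigenvalues. Hence the vectors $\chi(\Lambda)g$ of the proposition span a dense subspace of $\mathcal H_c$. By (a), $\Lambda$ is absolutely continuous on $\mathcal H_c$.

\section{Approximation of solutions}

We now replace the dynamics on each band by an equation in the variable $\xi$. It arises from a first-order expansion of $W_j(x,\xi)$ about the ray $x=tv_j(\xi)$.

\subsection{The profile equation}

Fix a band. The profile equation for $f(t)\in L^2_j$ is
\begin{equation}\label{profile}
 i\partial_tf=Wf+iZ\cdot\nabla f+Z_0f,\qquad Z_0=\tfrac i2\Pi(\dv Z)\Pi ,
\end{equation}
where derivatives are taken in $\xi$. By \eqref{WZ}, $Z_0$ obeys the same bounds as $Z$ on compact subsets of $\Rd$.

\begin{lemma}\label{basic}
Equation \eqref{profile} has a unitary propagator $\mathbf S_j(t,s)$ on $L^2_j$ for $t,s\ge0$.
\begin{itemize}
\item[(a)] If $f(t_0)$ is supported in a compact set $K\subset\Rd$, then all $f(t)$ are supported in a compact set $K'\subset\Rd$ that does not depend on $t_0$. For $t\ge t_0$ the support stays within distance $C\langle t_0\rangle^{-1/2}$ of $K$.
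\item[(b)] For such solutions, for $k\ge1$ and $t\ge t_0$,
\[
 \|f(t)\|_{H^k}\lesssim\|f(t_0)\|_{H^k}+\int_{t_0}^t\|W(s)\|_{C^k(K')}\|f(s)\|_{H^{k-1}}\,ds .
\]
\item[(c)] Let $f(t)=\mathbf S_j(t,0)\psi$ with $\psi\in L^2_j$. For $g\in C_c^\infty(\Rd)$,
\[
 \Big|\frac d{dt}\int g|f|^2d\xi\Big|\le C_g\langle t\rangle^{-3/2}\|\psi\|^2 .
\]
The measures $|f(t)|^2d\xi$ converge weakly to a measure $\nu_\psi$ of mass $\|\psi\|^2$. It depends continuously on $\psi$ in total variation.
\end{itemize}
The constants depend on the medium only through the constants in \eqref{WZ} with $\kappa=0$.
\end{lemma}

\begin{proof}
Equation \eqref{profile} is a symmetric hyperbolic system. Its right side lies in $\ran\Pi$, so the constraint $f=\Pi f$ is preserved. The propagation speed is $O(|\xi|\langle t\rangle^{-3/2})$, which is integrable in time. This gives global smooth solutions for data in $C_c^\infty(\Rd)$, and it gives (a).

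A direct computation shows that $\partial_t|f|^2=\dv\langle f,Zf\rangle$. This yields unitarity and the inequality in (c). Weak convergence follows for compactly supported data, by (a). It extends to all data, together with the continuity statement, because
\[
 \big\||f|^2-|\tilde f|^2\big\|_{L^1}\le(\|\psi\|+\|\tilde\psi\|)\|\psi-\tilde\psi\|
\]
for any two solutions.

Finally, differentiate \eqref{profile} in $\xi$ and use that $W$ and $Z_l$ are Hermitian:
\[
 \tfrac d{dt}\|f\|_{H^k}\lesssim\langle t\rangle^{-3/2}\|f\|_{H^k}+\|W\|_{C^k(K')}\|f\|_{H^{k-1}} .
\]
Gronwall's inequality gives (b).
\end{proof}

\subsection{Profiles and solutions}

\begin{lemma}\label{approx}
Let $t_0\ge1$ and let $f$ solve \eqref{profile}. Suppose that $f(t_0)$ is supported in a compact set $K\subset\Rd$ and that $\|f(t_0)\|_{H^k}\le C_kt_0^{2k/3}$ for all $k\ge0$. Then $w(t)=\mathcal F^{-1}(e^{-it\lambda}f(t))$ satisfies
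\[
 \|e^{it\Lambda}w(t)-e^{it_0\Lambda}w(t_0)\|\le Ct_0^{-1/6},\qquad t\ge t_0 .
\]
The constant depends on $K$ and the $C_k$, but not on $t_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(b) and induction, $\|f(t)\|_{H^k}\lesssim t^{2k/3}$. For $|x|\le c_1t/2$ we have $|x-tv(\xi)|\ge c_1t/2$, so $k$ integrations by parts give $|w(t,x)|\lesssim t^{-k/3}$. Thus
\begin{equation}\label{inner}
 \|w(t)\|_{L^2(|x|\le c_1t/2)}=O(t^{-\infty}),\qquad\|\langle x\rangle^{-s}w(t)\|\lesssim t^{-s}\quad(s\ge0).
\end{equation}

Choose $\phi\in C_c^\infty(\Rd)$ equal to $1$ near $K'$. Put $\mathbf J=\Op(\phi J_j)$ and $\mathbf W=\Op(\phi W_j)$. Each symbol below is the sum of an $x$-independent symbol and a symbol of order $-1/2$ in $x$. Hence \eqref{intertwine} and the calculus give
\[
 \Lambda\mathbf J\phi(D)-\mathbf J\big((\phi\lambda)(D)+\mathbf W\big)\in\Psi^{-3/2}.
\]
By \eqref{inner} we have $\mathbf Jw-w=O_{L^2}(t^{-1/2})$ and
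\begin{equation}\label{residual}
 (i\partial_t-\Lambda)\mathbf Jw=\mathbf J\big(i\partial_tw-\lambda(D)w-\mathbf Ww\big)+O_{L^2}(t^{-3/2}).
\end{equation}

It remains to evaluate $\mathbf Ww$. Let $\phi_1\in C_c^\infty(|x|<c_1/2)$ equal $1$ near $0$, and put $p=(1-\phi_1(x/t))\phi(\xi)W_j(x,\xi)$. By \eqref{inner}, $\mathbf Ww=\Op(p)w+O_{L^2}(t^{-\infty})$. A dyadic decomposition in $|x|\gtrsim t$ shows that $p=\int e^{ix\cdot\eta}\tilde p(\eta,\xi)\,d\eta$ with
\[
 \int|\eta|^k\sup_\xi|\tilde p(\eta,\xi)|\,d\eta\lesssim t^{-1/2-k},\qquad k=0,1,2 .
\]
Modify $\lambda$ outside a neighbourhood of $K'$ so that it belongs to $C_c^\infty(\R^d)$. Taylor's formula gives
\[
 \hat w(\xi-\eta)=e^{-it\lambda(\xi)}e^{it\nabla\lambda(\xi)\cdot\eta}\big(f(\xi)-\eta\cdot\nabla f(\xi)\big)+O_{L^2_\xi}\big(|\eta|^2(t\|f\|+\|f\|_{H^2})\big).
\]
We integrate this against $\tilde p(\eta,\xi)\,d\eta$ and obtain
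\[
 \mathcal F(\mathbf Ww)=e^{-it\lambda}(Wf+iZ\cdot\nabla f)+O_{L^2}(t^{-5/2}t^{4/3}).
\]
Since $Z_0f=O_{L^2}(t^{-3/2})$, the right side of \eqref{residual} is $O_{L^2}(t^{-7/6})$. Duhamel's formula completes the proof.
\end{proof}

\begin{proposition}\label{equiv}
Let $M\in\mathcal M_0$. For $\psi=(\psi_j)\in\bigoplus_jL^2_j$ the limit
\[
 \Omega_0\psi=\lim_{t\to+\infty}e^{it\Lambda}\sum_j\mathcal F^{-1}\big(e^{-it\lambda_j}\mathbf S_j(t,0)\psi_j\big)
\]
exists, and $\Omega_0$ is unitary from $\bigoplus_jL^2_j$ onto $\mathcal H_c$.
\end{proposition}

\begin{proof}
Suppose first that $\psi_j\in C_c^\infty(\Rd)$. Then Lemma \ref{approx} applies at every $t_0\ge1$ with the same constants, so the limit exists. The bands are mutually orthogonal, so $\Omega_0$ extends to an isometry. By \eqref{inner} the approximate solutions tend weakly to zero. Hence the range of $\Omega_0$ is orthogonal to all eigenvectors.

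Conversely, let $u$ and $f_j$ be as in Proposition \ref{propagation}, and let $t_0$ be large. Mollify $f_j(t_0)$ at the scale $t_0^{-2/3}$ and multiply by $\Pi_j$. The resulting function $\tilde f_j$ satisfies
\[
 \|\tilde f_j-f_j(t_0)\|\lesssim t_0^{-2/3}t_0^{1/2}=t_0^{-1/6},\qquad\|\tilde f_j\|_{H^k}\lesssim t_0^{2k/3}.
\]
Apply Lemma \ref{approx} to the solution with value $\tilde f_j$ at time $t_0$, and let $t\to\infty$. We find that $u(0)$ is within distance $Ct_0^{-1/6}$ of the image of $(\mathbf S_j(0,t_0)\tilde f_j)_j$ under $\Omega_0$. The range of $\Omega_0$ is closed, so it contains $u(0)$. These vectors span a dense subspace of $\mathcal H_c$.
\end{proof}

\section{Modified wave operators}

This section compares the profile equation with the multiplier $U$. We fix a band and a compact subset of $\Rd$, on which all estimates are made. Put
\[
 N(t)=\langle t\rangle\omega(t),\qquad a(t)=N(t)\omega(t)=(\log(2+t))^{-2\kappa}.
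\]
We have $a\lesssim1\lesssim aN$ and $\omega\lesssim a^2$. For $k\ge1$,
\begin{equation}\label{elementary}
 \int_0^t\omega N^{k-1}ds\lesssim N(t)^k,\qquad\int_0^t\omega^2N^k\,ds\lesssim a(t)N(t)^k .
\end{equation}
The hypothesis $\kappa>1/4$ means that $\mathcal E(t)=\int_t^\infty a(s)^2\,ds/s$ is finite.

\subsection{Estimates of the modifier}

\begin{lemma}\label{Ubounds}
We have $|\partial^\alpha U|\lesssim N^{|\alpha|}$, $|\partial^\alpha V|\lesssim\omega^2N^{|\alpha|}$ and
\[
 \Pi\,\partial_lU=-iX_lU+O(aN).
\]
\end{lemma}

\begin{proof}
Differentiate the equation for $F$. Since $W$ is Hermitian, Duhamel's formula, \eqref{WZ} and \eqref{elementary} give $|\partial^\alpha F|\lesssim N^{|\alpha|}$ by induction. Therefore $|\partial^\alpha X|\lesssim N^{1+|\alpha|}$, and the bound on $V$ follows.

Write $U=FG$. Then $i\partial_tG=F^*VF\,G$ and $G(0)=\Pi$. The same induction gives $|\partial^\alpha G|\lesssim aN^{|\alpha|}$ for $|\alpha|\ge1$. This proves the bound on $U$. The last assertion follows from $\Pi\partial_lU=-iX_lFG+F\partial_lG$.
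\end{proof}

\subsection{Almost orthogonality}

\begin{proposition}\label{cauchy}
Let $\kappa>1/4$, $\psi\in L^2_j\cap C_c^\infty(\Rd)$ and $t_0\ge1$. Put $f(t)=\mathbf S_j(t,t_0)U(t_0)\psi$ and $h(t)=U(t)^*f(t)$. Then
\[
 \|h(t_2)-h(t_1)\|\le C\big(\mathcal E(t_1)+\mathcal E(t_1)^{1/2}\big),\qquad t_0\le t_1\le t_2 ,
\]
where $C$ depends on $\psi$ but not on $t_0$.
\end{proposition}

\begin{proof}
Lemmas \ref{Ubounds} and \ref{basic} give $\|f(t)\|_{H^k}\lesssim N(t)^k$ for $t\ge t_0$. We have $f=Uh$ and
\begin{equation}\label{heq}
 i\partial_th=U^*(iZ\cdot\nabla f+Z_0f-Vf).
\end{equation}
It follows that $\|\partial_th\|_{H^1}\lesssim\omega^2N$. Since $h(t_0)=\psi$, \eqref{elementary} gives the improved bound $\|h(t)\|_{H^1}\lesssim aN$.

Combining this bound with Lemma \ref{Ubounds} and $Z_l=Z_l\Pi$, we get
\[
 iZ_l\partial_lf=iZ_l(\Pi\partial_lU)h+iZ_lU\partial_lh=Z_lX_lf+O_{L^2}(a^2/t).
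\]
Here we used $|Z|\,aN\lesssim a^2/t$. Thus \eqref{heq} becomes
\[
 i\partial_th=\tfrac12U^*\sum_l[Z_l,X_l]f+O_{L^2}(a^2/t).
\]
On the other hand, $(\partial_lU^*)\Pi=iU^*X_l+O(aN)$. So the vector field $\Xi=U^*Zf$ satisfies
\[
 \dv\Xi=-iU^*\sum_l[Z_l,X_l]f+O_{L^2}(a^2/t).
\]
We conclude that
\[
 \partial_th=\tfrac12\dv\Xi+O_{L^2}(a^2/t).
\]

The last term contributes $O(\mathcal E(t_1))$. For the first term we use $\|\Xi(t)\|\lesssim\omega/t$ and $\|\Xi(t)\|_{H^2}\lesssim\omega^2N$. Moving both derivatives onto the factor with the earlier time, we obtain
\begin{align*}
 \Big\|\int_{t_1}^{t_2}\dv\Xi\,dt\Big\|^2&\lesssim\int_{t_1}^{t_2}\|\Xi(t)\|\int_{t_1}^t\|\Xi(s)\|_{H^2}\,ds\,dt\\
 &\lesssim\int_{t_1}^{t_2}\frac{\omega(t)}t\,a(t)N(t)\,dt\le\mathcal E(t_1).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $t_1=t_0$ in Proposition \ref{cauchy}. By unitarity,
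\[
 \|\mathbf S_j(0,t_0)U(t_0)\psi-\mathbf S_j(0,t)U(t)\psi\|=\|h(t)-\psi\| ,
\]
which tends to zero as $t_0\to\infty$, uniformly in $t\ge t_0$. Hence $\mathbf S_j(0,t)U(t)$ converges strongly on $L^2_j$. Taking $t_0=1$ instead, we see that the inverses $U(t)^*\mathbf S_j(t,0)$ also converge strongly. The limit is therefore unitary. Composing with Proposition \ref{equiv} proves existence and completeness.

For $\chi\in C_c^\infty(\R\setminus\{0\})$ the operator $\chi(\Lambda)-\chi(\Lambda_0)$ is compact. Moreover $\mathbf U(t)$ commutes with $\Lambda_0$, and it tends weakly to zero because $e^{-it\Lambda}\Omega$ does. Hence $\chi(\Lambda)\Omega=\Omega\chi(\Lambda_0)$, which is the intertwining relation.

Finally, by \eqref{Wexp} and Lemma \ref{Ubounds}, the two generators in the theorem differ by $O(\omega^2)$. This is integrable if $\kappa>1/2$. If $\tilde U$ denotes the second modifier, then $U^*\tilde U$ converges for each $\xi$ to a unitary matrix on $\ran\Pi(\xi)$. The last assertion follows by dominated convergence.
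\end{proof}

\section{Singular scattering at the critical rate}

By Proposition \ref{equiv}, the counterexample can be built at the level of the profile equation. We fix a multiple band until the proof of Theorem \ref{thm2}.

\subsection{A pair of uniaxial layers}

Fix $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$ and $\int\varphi=1$. Put $c_\varphi=\int r\varphi(r)\,dr$ and $\Gamma=3c_2/c_1$. A \emph{type} is a triple of unit vectors $e,e'\in\mathcal V$ and $n\in\R^d$. With $\beta(x)=\varphi(|x|)\,n\cdot x$, the \emph{block} of this type with radius $R$ and amplitude $\epsilon$ is the medium
\[
 B(x)=I+\frac\epsilon2\Big(\beta\Big(\frac xR\Big)ee^*+\beta\Big(\frac x{\Gamma R}\Big)e'e'^*\Big).
\]
The rays $x=tv_j(\xi)$ meet the first layer only for $R/c_2<t<2R/c_1$. They meet the second only for $3R/c_1<t<2\Gamma R/c_1$. At all other times the profile is constant. In this section $N=\epsilon R$ and $a=\epsilon^2R$.

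Let $\sigma=|\Pi e|^2$. Where $\sigma\ne0$, let $P$ be the orthogonal projection onto $\C\,\Pi e$. Define $\sigma'$ and $P'$ in the same way from $e'$. Set
\begin{align*}
 \theta&=\lambda\sigma\int_0^\infty\beta(sv)\,ds=c_\varphi\lambda\sigma\frac{n\cdot v}{|v|^2},\\
 \zeta&=\lambda\sigma'\int_0^\infty(\nabla\beta)(sv)\,ds=\frac{\lambda\sigma'}{|v|}\Big(n-\frac{n\cdot v}{|v|^2}v\Big),
\end{align*}
and
\[
 \tau=\zeta\cdot\nabla\theta,\qquad Q(\xi,y)=\langle(1-P)y,P'Py\rangle .
\]

\begin{lemma}\label{block}
Fix a type and a compact set $K\subset\Rd$ on which $\sigma\sigma'\ne0$. There are $a_0,C>0$ such that the following holds whenever $a\le a_0$ and $N\ge1$. Suppose that a profile equals $\psi\in H^1\cap L^2_j$ before the block, with support in $K$, and equals $\psi_+$ after it. Then
\[
 \|\psi_+\|_{L^1}\le\|\psi\|_{L^1}-\frac{a^2}{24}\int\frac{|\tau\,Q(\xi,\psi)|^2}{|\psi|^3}\,d\xi+\frac CN\|\psi\|_{H^1},
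\]
where the integrand is zero at the zeros of $\psi$.
\end{lemma}

\begin{proof}
\emph{One layer.} Consider the first layer. If $y\in\ran\Pi$ is orthogonal to $e$, then $By=y$ and $BABy=\lambda y$. Hence $J_jy=y$ and $W_jy=0$. Since $W_j$ is Hermitian, it follows that $W_j=\mathsf wP$ with a real scalar $\mathsf w$. By \eqref{Wexp},
\[
 \mathsf w=\epsilon\lambda\sigma\beta(x/R)+O(\epsilon^2),
\]
and this expansion may be differentiated in $(x/R,\xi)$. Along the rays we thus have $W=\mathsf wP$ and $Z=\mathsf zP$, where $\mathsf z=\nabla_x\mathsf w=O(\epsilon/R)$.

Given a real phase $\Theta_{\rm in}(\xi)$, solve the transport equation $\partial_t\Theta=\mathsf w+\mathsf z\cdot\nabla\Theta$ with initial value $\Theta_{\rm in}$. For $g\in H^1\cap L^2_j$ supported in $K$, consider
\[
 e^{-i\Theta_{\rm in}}(1-P)g+e^{-i\Theta(t)}Pg .
\]
This function solves \eqref{profile} up to an error $O_{L^2}(\epsilon R^{-1}\|g\|_{H^1})$. Indeed, the terms containing $\nabla\Theta$ cancel, and the term containing $\nabla\Theta_{\rm in}$ vanishes because $P(1-P)=0$. The passage takes time $O(R)$. So the function differs from the true solution by $O_{L^2}(\epsilon\|g\|_{H^1})$. The same holds in the second layer, with $P'$ in place of $P$.

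\emph{Two layers.} In the first layer take $\Theta_{\rm in}=0$. The outgoing phase is $\Theta_1=N\theta+\gamma$, where $\gamma=O(a)$ in $C^2$. Up to the error just described, the outgoing profile is $(1-P)\psi+e^{-i\Theta_1}P\psi$.

We pass the two summands through the second layer separately. Let $\Theta_2$ be the outgoing phase for the initial value $0$. The characteristic flow of the second layer is $\Phi(\xi)=\xi+\epsilon\zeta+O(\epsilon^2)$. Thus the initial value $\Theta_1$ leads to
\[
 \Theta_2+\Theta_1\circ\Phi=\Theta_2+\Theta_1+a\tau+O(\epsilon).
\]
We obtain $\|\psi_+-\mathsf T\psi\|\lesssim\epsilon\|\psi\|_{H^1}$, where
\[
 \mathsf T=(1-P')\big(1-P+e^{-i\Theta_1}P\big)+e^{-i\Theta_2}P'\big(1-P+e^{-i\Theta_1-ia\tau}P\big).
\]
Both functions are supported in a fixed compact set, and $\epsilon=a/N$. So we may replace $\psi_+$ by $\mathsf T\psi$ in the assertion.

\emph{The $L^1$ norm.} The two terms of $\mathsf T\psi$ are orthogonal. Since $(1-P)\psi\perp P\psi$, we find
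\[
 |\mathsf T\psi|^2=|\psi|^2+\Real(e^{-iN\theta}b),\qquad b=2e^{-i\gamma}(e^{-ia\tau}-1)Q(\xi,\psi).
\]
The identity $Q=\langle(1-P)y,(P'-\frac12)Py\rangle$ gives $|Q|\le|y|^2/4$. Hence $|b|\le|\psi|^2$. The inequality $\sqrt{1+s}\le1+s/2-s^2/12$, valid for $|s|\le1$, now yields
\[
 |\mathsf T\psi|\le|\psi|-\frac{|b|^2}{24|\psi|^3}+\Real\Big(e^{-iN\theta}\frac b{2|\psi|}-e^{-2iN\theta}\frac{b^2}{24|\psi|^3}\Big).
\]
If $a_0|\tau|\le\pi$ on $K$, then $|b|\ge a|\tau Q|$. This gives the main term.

For the oscillating terms, write $b^k/|\psi|^{2k-1}=\tau G_k$ with $k=1,2$. The function $(e^{-ia\tau}-1)/\tau$ is bounded in $C^1$. The function $Q(\xi,y)^k/|y|^{2k-1}$ is Lipschitz and homogeneous of degree one in $y$, and its $\xi$-gradient is $O(|y|)$. Therefore $\|G_k\|_{W^{1,1}}\lesssim\|\psi\|_{H^1}$. Since $\tau=\zeta\cdot\nabla\theta$, integration by parts gives
\[
 \int e^{-ikN\theta}\tau G_k\,d\xi=\frac1{ikN}\int e^{-ikN\theta}\dv(\zeta G_k)\,d\xi=O\big(N^{-1}\|\psi\|_{H^1}\big).\qedhere
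\]
\end{proof}

The next lemma is the only place where the multiplicity is used.

\begin{lemma}\label{types}
The open set $\mathcal O=\{\xi\ne0:\nabla^2\lambda(\xi)\ne0\}$ has full measure. For each compact $K\subset\mathcal O$ there are $c>0$ and a finite set $\mathfrak T$ of types, with $\sigma\sigma'\not\equiv0$, with the following property. For all $\xi\in K$ and $y\in\ran\Pi(\xi)$, some type in $\mathfrak T$ satisfies $\sigma\sigma'(\xi)\neq0$ and $|\tau(\xi)Q(\xi,y)|\ge c|y|^2$.
\end{lemma}

\begin{proof}
The function $\lambda$ is analytic and has no zero on the connected set $\Rd$. As $d\ge2$, it cannot be linear. This proves the first claim. By continuity and compactness, it now suffices to find a type with $\tau Q\ne0$ for a given $\xi\in\mathcal O$ and a given unit vector $y\in\ran\Pi(\xi)$.

The conditions $\Pi e\perp y$ and $\Pi e\in\C y$ define proper subspaces of $\mathcal V$, because $\mathcal V$ is admissible and the band is multiple. Choose $e$ outside both. Then $Py\ne0$ and $(1-P)y\ne0$. In the same way choose $e'$ so that $\Pi e'$ is orthogonal neither to $Py$ nor to $(1-P)y$. Then $Q(\xi,y)\ne0$.

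By homogeneity $(\nabla^2\lambda)\xi=0$, and $\R^d=\R\xi\oplus v(\xi)^\perp$. So there is a unit vector $n\perp v(\xi)$ with $n\cdot(\nabla^2\lambda)n\ne0$. For this choice, at the point $\xi$,
\[
 \tau=c_\varphi\lambda^2\sigma\sigma'|v|^{-3}\,n\cdot(\nabla^2\lambda)n\ne0.\qedhere
\]
\end{proof}

\subsection{Concentration of a profile}

For $0<\delta<1$ and $k\ge2$ we use the radii and amplitudes
\begin{equation}\label{scales}
 R_k=(k!)^4,\qquad\epsilon_k=\delta R_k^{-1/2}(\log R_k)^{-1/4}.
\end{equation}
For large $k$ the rays pass through these blocks during disjoint time intervals. All media made of such blocks, with $k$ large, satisfy \eqref{WZ} with the same constants. The corresponding numbers $N_k$ and $a_k$ satisfy
\[
 \frac{N_{k-1}}{N_k}\lesssim k^{-2},\qquad a_k\to0,\qquad\sum_ka_k^2\ge\sum_k\frac{\delta^4}{4k\log k}=\infty .
\]

\begin{proposition}\label{stage}
Let $\psi\in L^2_j$ and $0<\delta<1$. For every sufficiently large $k_0$ there are finitely many blocks \eqref{scales}, with indices $k_0\le k\le k_1$, that transform the profile $\psi$ into a sum $\psi'+\psi''$ with $\|\psi'\|_{L^1}<\delta$ and $\|\psi''\|_{L^2}<\delta$.
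\end{proposition}

\begin{proof}
Choose a compact set $K\subset\mathcal O$ such that the norm of $\psi$ outside the interior of $K$ is less than $\delta/2$. Let $\mathfrak T$ be given by Lemma \ref{types}. Remove from the interior of $K$ the zeros of the finitely many analytic functions $\sigma\sigma'$. Only a closed null set is removed. In the remaining open set $\mathcal O'$ we can therefore choose $\tilde\psi\in L^2_j\cap C_c^\infty(\mathcal O')$ with $\|\psi-\tilde\psi\|<\delta$. The evolution of $\psi-\tilde\psi$ will be $\psi''$, whose norm is conserved.

Put $\psi_{k_0-1}=\tilde\psi$, and let $\psi_k$ be its evolution after the block with index $k$. If $k_0$ is large, Lemma \ref{basic} gives two facts, whatever types we select. First, all $\psi_k$ are supported in a fixed compact subset of $\mathcal O'$. Second,
\[
 \|\psi_k\|_{H^1}\lesssim1+\sum_{k_0\le i\le k}N_i\lesssim N_k .
\]

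At step $k$, Lemma \ref{types} lets us select a type with
\[
 \int\frac{|\tau\,Q(\xi,\psi_{k-1})|^2}{|\psi_{k-1}|^3}\,d\xi\ge\frac{c^2}{\#\mathfrak T}\|\psi_{k-1}\|_{L^1}.
\]
Lemma \ref{block} then gives
\[
 \|\psi_k\|_{L^1}\le(1-c'a_k^2)\|\psi_{k-1}\|_{L^1}+Ck^{-2},
\]
with $c'>0$ and $C$ independent of $k$. Since $\sum a_k^2=\infty$ and $\sum k^{-2}<\infty$, we conclude that $\|\psi_k\|_{L^1}\to0$. We stop as soon as this norm is less than $\delta$.
\end{proof}

\subsection{Construction of the medium}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose a countable dense subset of $L^2_j$ for each multiple band $j$. List all the resulting pairs $(j,\psi)$ in a sequence in which each pair occurs infinitely often. Let $K_l=\{1/l\le|\xi|\le l\}$. Fix $\delta_l\downarrow0$ so small that
\[
 2\delta_l^{1/2}+4\delta_l<2^{-l},\qquad\delta_l|K_l|<2^{-l}.
\]

We build the medium in stages. Before stage $l$ it consists of finitely many blocks, and we have fixed a time $t_{l-1}$ by which all rays have left them. All later blocks will lie in $|x|>c_2t_{l-1}$, so they do not affect any profile up to time $t_{l-1}$. We start with no blocks and a large $t_0$.

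Let $(j,\psi)$ be the $l$-th pair. Apply Proposition \ref{stage} to $\mathbf S_j(t_{l-1},0)\psi$, with $\delta=\delta_l$ and $k_0$ large, and add the resulting blocks. Let $\psi^{(l)}$ be the profile after them. By Chebyshev's inequality, the set $E_l=\{|\psi^{(l)}|>\delta_l^{1/2}\}$ has measure less than $2^{-l}$. Also $\int_{K_l\setminus E_l}|\psi^{(l)}|^2<2^{-l}$. Approximating the indicator of $K_l\setminus E_l$, we find $g_l\in C_c^\infty(\Rd)$ with $0\le g_l\le1$ and
\begin{equation}\label{gl}
 \int_{K_l}(1-g_l)\,d\xi<2^{-l},\qquad\int g_l|\psi^{(l)}|^2d\xi<2^{-l}.
\end{equation}
Choose $t_l>t_{l-1}+1$ so large that all rays have left the new blocks by time $t_l$, and so that
\[
 C_{g_l}\|\psi\|^2\int_{t_l}^\infty\langle t\rangle^{-3/2}dt<2^{-l}.
\]
Here $C_{g_l}$ is the constant of Lemma \ref{basic}(c), which does not depend on the later choices. This completes stage $l$.

\emph{Property (a).} The layers are disjoint, $M=B^{-2}$ and $\delta_l\to0$. So (a) follows from \eqref{scales}.

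\emph{Property (b).} Since $t_0$ is large, we have $|B-I|\le\epsilon_0$ and $M+x\cdot\nabla M\ge I/2$ everywhere. We use the virial argument. Suppose that $\Lambda u=Eu$ with $E\ne0$, and put $y=Bu$ and $y_s(x)=y(sx)$. Then $A(D)y_s=sE\,M(s\,\cdot)y_s$. The symmetry of $A(D)$ gives
\[
 \big\langle y,(sM(s\,\cdot)-M)y_s\big\rangle=0 .
\]
Divide by $s-1$ and let $s\to1$. We obtain $\langle y,(M+x\cdot\nabla M)y\rangle=0$, so $u=0$. Hence $\mathcal H_c=(\ker\Lambda)^\perp$, and (b) follows from the end of Section 2.

\emph{Property (c).} Let $(j,\psi)$ be a pair in our list. For each of the infinitely many stages $l$ devoted to it, \eqref{gl} and Lemma \ref{basic}(c) give $\int g_l\,d\nu_\psi\le2^{1-l}$. The first inequality in \eqref{gl} implies that $g_l\to1$ almost everywhere. By Fatou's lemma, the absolutely continuous part of $\nu_\psi$ vanishes.

Singular measures form a closed set in total variation. Therefore $\nu_\psi$ is singular for every $\psi\in L^2_j$ and every multiple band $j$. Finally, by Proposition \ref{equiv}, every $u_0\in\mathcal H_c$ has the form $\Omega_0(\psi_j)_j$, and
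\[
 \|\Pi_j\hat u(t)-e^{-it\lambda_j}\mathbf S_j(t,0)\psi_j\|\to0 .
\]
Thus $\nu_j=\nu_{\psi_j}$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The hypothesis gives $\nu_j\le(\sup|G|)^2|\hat u_+|^2d\xi$. For a multiple band $\nu_j$ is also singular, so it vanishes. Hence $\|\Pi_j\hat u(t)\|^2\to\nu_j(\R^d)=0$. By Proposition \ref{equiv} there are solutions in $\mathcal H_c$ for which this limit is positive, so completeness fails.

For Maxwell's equations take $\mathcal V=\R^3\oplus\{0\}$. Then $\mu=I$ and $\varepsilon$ is real symmetric. Both bands are multiple, so $\|u_0\|^2=\sum_j\nu_j(\R^3)=0$.
\end{proof}

\begin{remark}
Since $\chi(\Lambda)-\chi(\Lambda_0)$ is compact, $\langle u_0,\chi(\Lambda)u_0\rangle=\sum_j\int\chi(\lambda_j)\,d\nu_j$. In the Maxwell example the distribution of the frequency $|\xi|$ is therefore absolutely continuous. A null set meets almost every sphere $|\xi|=k$ in a set of surface measure zero. So for almost every frequency present in the wave, the angular distribution of the radiated energy is a singular measure on the sphere.
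\end{remark}

\section*{Appendix}

We prove Lemma \ref{calculus}. We make $\Lambda$ elliptic by changing it on its kernel, just as one adds a gradient-of-divergence term to the Maxwell operator.

Let $\varkappa\ge0$ be smooth, zero near the origin, and equal to $|\xi|$ for $|\xi|\ge1$. Put
\[
 \mathbf K=B^{-1}(\varkappa\Pi_0)(D)B^{-1}\ge0,\qquad L=\Lambda\mp\mathbf K,\qquad L_0=\Lambda_0\mp(\varkappa\Pi_0)(D).
\]
Then $L-L_0\in\Psi^{1,-1/2}$. The principal symbol of $L$ is $BAB\mp|\xi|B^{-1}\Pi_0B^{-1}$. Its two Hermitian summands have the ranges $B\ran A$ and $B^{-1}\ker A$, which are orthogonal complements. The symbol is thus invertible. The inverse is bounded on $|\xi|=1$ uniformly in $x$, because $B(x)$ stays in a compact set of positive matrices. So $L$ is elliptic and self-adjoint on $H^1$.

We have $\ker\Lambda=B^{-1}\ran\Pi_0(D)$. The operator $\mathbf K$ takes values in this space and vanishes on its orthogonal complement. The self-adjoint operator $\Lambda\oplus(\mp\mathbf K)$ on $(\ker\Lambda)^\perp\oplus\ker\Lambda$ extends $L$, and hence equals $L$. Since $\mathbf K\ge0$, this proves (c).

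For (b) we follow the usual argument; compare \cite[Appendix D]{DG} and \cite[Chapter 8]{DS}. Let $z$ lie in a bounded subset of $\C\setminus\R$. By ellipticity and repeated commutation with $x$ and $D$, the resolvent $(L-z)^{-1}$ gains one derivative on every polynomially weighted Sobolev space. Its norm is bounded by a power of $|\operatorname{Im}z|^{-1}$. Its iterated commutators with $x$ and $D$ are sums of products of resolvents and iterated commutators of $L$. Beals's commutator criterion therefore gives $(L-z)^{-1}\in\Psi^{-1,0}$, with each seminorm bounded by a power of $|\operatorname{Im}z|^{-1}$. The same holds for $L_0$.

The Helffer--Sj\"ostrand formula and the resolvent identity now show that
\[
 \chi(L)\in\Psi^{-1,0},\qquad\chi(L)-\chi(L_0)\in\Psi^{-1,-1/2}.
\]
Let $\chi_1\in C_c^\infty(\R)$ equal $1$ on the support of $\chi$. Since $\chi(L)=\chi(L)\chi_1(L)^k$ for every $k$, we get $\chi(L)\in\Psi^0$. Finally,
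\[
 \chi(L)-\chi(L_0)=\big(\chi(L)-\chi(L_0)\big)\chi_1(L)+\chi(L_0)\big(\chi_1(L)-\chi_1(L_0)\big)\in\Psi^{-1/2}.
\]

\end{document}
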